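\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gb}{\overline{\Gamma}}

\begin{document}

\title{Convergence Rates of Delayed-State Upper Bounds on the Capacities of Noncontrollable Finite-State Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a noncontrollable finite-state channel (FSC), the state is a Markov chain $\{S_t\}$ that the input cannot affect. Huang, Kav\v{c}i\'{c} and Ma obtained nested upper bounds on the capacities of these channels by treating the state, delayed by $v$ steps, as an extra input. We determine whether and how fast such bounds converge, for all stationary indecomposable channels in the class. Without feedback or input constraints, their bounds exceed the capacity by at most $(I(S_0;S_1)+o(1))/v$, and this constant is attained. The worst-case gap remains of order $1/v$ even if all state transitions have positive probability. With feedback, their bounds need not converge to the capacity. We replace them by smaller bounds whose gap is $O(v^{-1/2+\varepsilon})$ for every $\varepsilon>0$, and we show that the exponent $1/2$ is optimal in the worst case. For positive channels, such as the Gilbert--Elliott channel, the new feedback bounds converge exponentially fast.
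\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} capacity of a channel with memory is normally known only as a limit. For an indecomposable finite-state channel (FSC) without feedback, it is the limit of the maximal normalized mutual information \cite{Gal}. With feedback, Massey's directed information \cite{Mas} replaces the mutual information \cite{TM,PWG}. To evaluate such a limit one needs upper and lower bounds that approach each other. This is a real requirement, since the feedback capacity of general FSCs is not computable \cite{GBSP}.

We briefly review the available bounds. Gallager \cite{Gal} bounded the feedforward capacity by block capacities with the best and the worst initial state. Permuter, Weissman and Goldsmith \cite{PWG} extended this approach to feedback and identified the feedback capacity of the channels studied here. Markov sources give feedforward lower bounds that become tight as their order grows \cite{CS}. Yang, Kav\v{c}i\'{c} and Tatikonda \cite{YKT} computed feedback capacities by dynamic programming and used delayed feedback to bound the feedforward capacity. Graph-based and dual upper bounds \cite{SPP,HSAP} are tight for several specific channels. Huleihel, Sabag, Permuter and Kostina \cite{HSPK} applied them to delayed feedback. They note that the growth of the state space makes their method intractable as the delay tends to infinity.

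This paper concerns noncontrollable FSCs. Huang, Kav\v{c}i\'{c} and Ma \cite{HKM} proved that
\[
C\le\cdots\le\cI^*(1,1)\le\cI^*(0,0),\qquad C^{fb}\le\cdots\le\cI^*(0,1)\le\cI^*(0,0),
\]
where $\cI^*(u,v)$ is a maximal directed information rate with delayed state information. They found $\cI^*(2,2)$ numerically close to $C$ in one example. They did not prove that either sequence converges to the capacity, and they left the tightness of the feedback bounds undecided.

Our objective is to settle these questions and to find the worst-case rates. The results are as follows.
\begin{enumerate}
\item For every channel, $\cI^*(v,v)\to C$. For unconstrained inputs the gap is at most $I(S_0;S_1)/v+O(v^{-2}\log v)$ (Theorem~\ref{thm:ff}). The leading constant is attained (Example~\ref{ex:const}). Positive transition probabilities do not improve the worst-case order (Example~\ref{ex:pos}).
\item The bounds $\cI^*(0,v)$ can equal one bit for every $v$ while $C^{fb}=0$ (Example~\ref{ex:fail}). Smaller bounds $\cJ^*(v)$ converge to $C^{fb}$ for every channel, with gap $O(v^{-1/2+\varepsilon})$ (Theorem~\ref{thm:fb}). The exponent $1/2$ cannot be improved (Example~\ref{ex:sqrt}).
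\item For positive channels, $\cJ^*(v)\to C^{fb}$ exponentially fast (Theorem~\ref{thm:exp}).
\end{enumerate}
The three theorems also cover input constraints such as the run-length constraint used in \cite{HKM}.

Theorem~\ref{thm:ff} refines Gallager's block argument. The main work is in Theorem~\ref{thm:fb}, where that argument fails. An encoder that has feedback and knows the initial state may go on knowing the state forever, even if the state chain mixes in two steps. This is the failure of filter stability found by Kaijser \cite{Kai}. We prove that such knowledge is worth at most $n^{1/2+o(1)}$ nats in $n$ channel uses. We know of no earlier rate for this quantity. The proof borrows the restarting mixtures of sequential prediction \cite{HW,HS}. The square root has the same origin as in repeated games with incomplete information \cite{Zam}, namely the variation of a bounded martingale.

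\textbf{Structure:} Section~\ref{sec:model} describes the channel, and Section~\ref{sec:bounds} defines the capacities and the bounds. Section~\ref{sec:thms} contains the three theorems. Section~\ref{sec:ex} shows that their rates are sharp, and Section~\ref{sec:concl} lists what remains open. The longer proofs are in the appendices.

\textbf{Notation:} We write $X_i^j=(X_i,\ldots,X_j)$ and $X^j=X_1^j$. Logarithms are natural, $h$ is the binary entropy function, and $D(\cdot\|\cdot)$ is relative entropy. The distance between two laws is their total variation distance, which is half of the $\ell_1$ distance. The all-one column vector is $\mathbf 1$.

\section{Channel Model}\label{sec:model}

The state, input and output alphabets $\mathcal S$, $\mathcal X$ and $\cY$ are finite. A noncontrollable FSC is given by
\[
\Pr(y_t,s_t\mid x^t,s_0^{t-1},y^{t-1})=W(y_t|x_t,s_{t-1})P(s_{t-1},s_t).
\]
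As in \cite{HKM}, the channel is indecomposable and $S_0$ has the stationary law $\pi$. After deleting the transient states, $P$ is irreducible and aperiodic. Hence $\pi_*=\min_s\pi(s)>0$, and the largest distance $d(k)$ between a row of $P^k$ and $\pi$ decays exponentially in $k$. We use the matrices
\[
A_{x,y}(s,s')=W(y|x,s)P(s,s').
\]

The input may be restricted to a set of \emph{allowed} words. We assume that subwords of allowed words are allowed. We also assume that there are a letter $0$ and an integer $g\ge0$ such that $a0^jb$ is allowed whenever $a$ and $b$ are allowed and $j\ge g$. Unconstrained inputs have $g=0$, and the RLL$(1,\infty)$ constraint has $g=1$. All sources below emit allowed words. On histories of probability zero they emit $0$.

The letter $K$ denotes a constant that may change from line to line. It depends only on $P$, $|\cY|$, $g$ and any parameter shown as a subscript. In particular, it does not depend on $W$.

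We use a standard continuity bound (see \cite{AS} for its sharp form). If the laws of $(U,V)$ and $(U',V')$ are within distance $\xi\le1/2$, and $U,U'$ take values in $\mathcal U$, then
\begin{equation}\label{eq:cont}
|H(U|V)-H(U'|V')|\le\xi\log|\mathcal U|+h(\xi).
\end{equation}
To see this, couple the pairs maximally and condition on whether they agree.

\section{Channel Capacities and Upper Bounds}\label{sec:bounds}

\subsection{Channel Capacities}

A \emph{strategy} $f$ of length $n$ is a rule $x_t=f_t(y^{t-1})$, $t\le n$, that always produces an allowed word. Let $W^f_s$ be the law of $Y^n$ when $S_0=s$, and put $W^f=\sum_s\pi(s)W^f_s$. An input word is a strategy that ignores the outputs. Let $\Gamma_n$, $\Gamma^{fb}_n$ and $\Gb_n$ be the capacities of the three discrete memoryless channels
\[
x^n\mapsto W^{x^n},\qquad f\mapsto W^f,\qquad (f,s)\mapsto W^f_s .
\]
Recall that the capacity of a channel $i\mapsto V_i$ equals $\min_Q\max_iD(V_i\|Q)$.

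Drawing the random choices of a feedback source in advance gives a random strategy $F$ with $I(F;Y^n)=I(X^n\to Y^n)$, where $I(X^n\to Y^n)=\sum_tI(X^t;Y_t|Y^{t-1})$; see \cite{TM}. Thus $\Gamma_n^{fb}$ is the maximal directed information. The feedforward and feedback capacities are \cite{Gal,PWG,HKM}
\[
C=\lim_n\Gamma_n/n,\qquad C^{fb}=\lim_n\Gamma_n^{fb}/n.
\]
Under an input constraint we take these formulas as definitions.

Send independent blocks separated by $0^g$. The state at the start of each block has law $\pi$ and is independent of the strategy for that block. Mutual information is superadditive over independent inputs. Hence $\Gamma_{n+g+m}\ge\Gamma_n+\Gamma_m$, and likewise with feedback. So the limits exist, and
\begin{equation}\label{eq:super}
\Gamma_n\le(n+g)C,\qquad\Gamma_n^{fb}\le(n+g)C^{fb}.
\end{equation}

\subsection{Upper Bounds on Capacities}

\begin{definition}[\cite{HKM}]
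Let $\cP(u,v)$ be the set of sources $\{\Pr(x_t|x^{t-1},s_0^{t-v-1},y^{t-u-1})\}_{t\ge1}$. Put
\[
\cI_v=\liminf_{N\to\infty}\frac1N\sum_{t=1}^NI(X^t,S_0^{t-v-1};Y_t|Y^{t-1}),\qquad
\cI^*(u,v)=\sup_{\cP(u,u)}\cI_v .
\]
\end{definition}

The rate $\cI_v$ dominates the directed information rate. Independent optimal blocks therefore show that $C\le\cI^*(v,v)$ and $C^{fb}\le\cI^*(0,v)$. In $\cI^*(0,v)$, however, the source sees the state without delay, however large $v$ is. This can make the bound useless.

\begin{example}\label{ex:fail}
Let the states be independent fair bits and let $Y_t=X_t\oplus S_{t-1}$. Then $C^{fb}=0$. The source $X_t=S_{t-1}\oplus X_{t-1}$, with $X_0=0$, belongs to $\cP(0,0)$. It makes the inputs independent fair bits and gives $Y_t=X_{t-1}$. Hence $\cI^*(0,v)=\log2$ for every $v$.
\end{example}

We therefore delay the state at the source as well.

\begin{definition}
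Put $\cJ^*(v)=\sup_{\cP(0,v)}\cI_v$.
\end{definition}

The same block sources, together with $\cP(0,v+1)\subseteq\cP(0,v)$ and $\cI_{v+1}\le\cI_v$, give
\[
C^{fb}\le\cJ^*(v+1)\le\cJ^*(v)\le\cI^*(0,v).
\]

\section{Three Theorems on Convergence}\label{sec:thms}

\begin{theorem}\label{thm:ff}
Let $1\le m\le v$, and suppose that $d=d(v+1-m)\le1/2$. Then
\begin{equation}\label{eq:ff}
0\le\cI^*(v,v)-C\le\frac{I(S_0;S_1)+gC+2h(d)}{m}+2d\log|\cY|.
\end{equation}
Consequently, for all $v\ge2$,
\[
\cI^*(v,v)-C\le\frac{I(S_0;S_1)+gC}{v}+K\frac{\log v}{v^2}.
\]
\end{theorem}

\begin{IEEEproof}
Fix a source in $\cP(v,v)$ and a time $T\ge v$. Write $X=X_{T+1}^{T+m}$, $Y=Y_{T+1}^{T+m}$ and $k=v+1-m\ge1$. The inputs $X^{T+m}$ use only the states and outputs up to time $T-k$. Hence, given $G=(X^{T+m},S_0^{T-1},Y^T)$, the state $S_T$ has law $P(S_{T-1},\cdot)$, and $Y$ is the response of the channel to $X$ from that state. For $t\le T+m$ we have $t-v-1\le T-1$. Therefore
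\[
\sum_{t=T+1}^{T+m}I(X^t,S_0^{t-v-1};Y_t|Y^{t-1})\le H(Y)-H(Y|G)=I(X;Y)+I(S_{T-1};Y|X).
\]
By data processing,
\[
I(S_{T-1};Y|X)\le H(S_T|X)-H(S_T|S_{T-1})\le I(S_0;S_1).
\]
Next, $X$ and $S_T$ are independent given $S_{T-k}$. So their joint law is within distance $d$ of the product of their marginals. Applying (\ref{eq:cont}) to $H(Y)$ and $H(Y|X)$, and then (\ref{eq:super}), we get
\[
I(X;Y)\le\Gamma_m+2dm\log|\cY|+2h(d)\le(m+g)C+2dm\log|\cY|+2h(d).
\]
Summing over consecutive blocks proves (\ref{eq:ff}). For the last assertion, choose $k=O(\log v)$ with $d(k)\le v^{-2}$.
\end{IEEEproof}

For feedback we first compare $\cJ^*(v)$ with $\Gb_n$. Let $\xi_v$ be the supremum of the distance between two posterior laws of $S_v$ computed from the same $(x^v,y^v)$. The two initial laws are arbitrary, provided that both give $y^v$ positive probability.

\begin{proposition}\label{prop:block}
We have $\cJ^*(v)\le\Gb_{v+1}/(v+1)$. Moreover, if $\xi\ge\xi_v$ and $n\xi\le1/2$, then
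\[
\cJ^*(v)\le\Gb_n/n+3n\xi\log|\cY|+2h(n\xi).
\]
\end{proposition}

\begin{IEEEproof}
Fix a source in $\cP(0,v)$. For $j<t$, take row $S_j$ of $A_{X_{j+1},Y_{j+1}}\cdots A_{X_{t-1},Y_{t-1}}$, normalize it, and pass it through $W(\cdot|X_t,\cdot)$. Call the resulting law $p_t^j$. If $j\ge t-v-1$, then $p_t^j$ is the conditional law of $Y_t$ given $(X^t,S_0^j,Y^{t-1})$. Indeed, the source probabilities up to time $t$ involve no later state, so they cancel in Bayes' rule.

Consider the block $T<t\le T+n$ and put $j(t)=\max(T,t-v-1)$. Its contribution to the sum defining $\cI_v$ is at most
\begin{equation}\label{eq:blk}
H(Y_{T+1}^{T+n})-\sum_t\E H(p_t^{j(t)}).
\end{equation}
The laws $p_t^{j(t)}$ and $p_t^T$ are equal if $n\le v+1$. In general they are within distance $\xi$.

Define a second law of $(S_T,X_{T+1}^{T+n},Y_{T+1}^{T+n})$ as follows. Keep the law of $S_T$ and the kernels $\Pr(x_t|s_T,x_{T+1}^{t-1},y_{T+1}^{t-1})$, and draw $Y_t$ from $p_t^T$. This law comes from a random strategy that depends on $S_T$. So under it, $H(Y_{T+1}^{T+n})-\sum_t\E H(p_t^T)\le\Gb_n$.

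If $n=v+1$, the two laws coincide, which proves the first claim. In general they are within distance $n\xi$, by coupling step by step. Replace $p_t^{j(t)}$ by $p_t^T$ in (\ref{eq:blk}), and then change the law. By (\ref{eq:cont}), the total cost is at most $3n^2\xi\log|\cY|+2nh(n\xi)$.
\end{IEEEproof}

\begin{theorem}\label{thm:fb}
For every $\varepsilon>0$ and $n\ge1$,
\begin{equation}\label{eq:main}
\Gb_n\le nC^{fb}+K_\varepsilon n^{1/2+\varepsilon}.
\end{equation}
Consequently, $0\le\cJ^*(v)-C^{fb}\le K_\varepsilon v^{-1/2+\varepsilon}$ for all $v\ge1$.
\end{theorem}

\begin{IEEEproof}
Inequality (\ref{eq:main}) is proved in Appendix~\ref{app:fb}. The consequence follows from Proposition~\ref{prop:block}.
\end{IEEEproof}

{\bf Remark:} We have $\Gamma_n^{fb}/(n+g)\le C^{fb}\le\Gb_n/n$, and both ends converge to $C^{fb}$. Each end is a normalized capacity of a discrete memoryless channel. So, given computable $P$ and $W$ and a decidable constraint, $C^{fb}$ can be computed to any accuracy with a certified error. No aperiodicity assumption on optimal policies, as made in \cite{HKM}, is needed.

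Call the channel \emph{positive} if all entries of $P$ are positive or all values of $W$ are positive. In both cases there are $m\ge1$ and $\gamma\in(0,1)$ such that every product $A$ of $m$ matrices $A_{x,y}$ satisfies
\begin{equation}\label{eq:pos}
A(s,s')\ge\gamma A(s,s'')\qquad\text{for all }s,s',s''.
\end{equation}
In the first case take $m=1$ and $\gamma\le\min P$. In the second, take $m$ with $P^m$ positive and $\gamma\le(\min W)^m\min P^m$.

\begin{theorem}\label{thm:exp}
If (\ref{eq:pos}) holds, then $0\le\cJ^*(v)-C^{fb}\le K(1-\gamma)^{\lfloor v/m\rfloor/4}$.
\end{theorem}

\begin{IEEEproof}
We first recall the usual proof of filter stability (compare \cite{AZ}). Given $(x^v,y^v)$, the states form an inhomogeneous Markov chain. Let $b(s')$ be the probability of the outputs that remain after a group of $m$ steps, starting from $s'$. The transition probability over that group is
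\[
\frac{A(s,s')b(s')}{\sum_{s''}A(s,s'')b(s'')}\ge\gamma\frac{b(s')}{\sum_{s''}b(s'')}.
\]
The right-hand side does not depend on $s$, so each group contracts distances by the factor $1-\gamma$. Thus $\xi_v\le\xi:=(1-\gamma)^{\lfloor v/m\rfloor}$.

Apply Proposition~\ref{prop:block} with $n=\lceil\xi^{-2/3}\rceil$, and (\ref{eq:main}) with $\varepsilon=1/8$. For small $\xi$, every error term is $O(\xi^{1/4})$. For the remaining values of $\xi$ the claim is trivial, since $\cJ^*(v)\le\log|\cY|$.
\end{IEEEproof}

\section{Sharpness of the Rates}\label{sec:ex}

The inputs in this section are unconstrained. The first example attains the constant in Theorem~\ref{thm:ff}.

\begin{example}\label{ex:const}
Let the $B_t$ be independent and uniform on $\mathbb Z_q$. Put $S_{t-1}=(B_{t-1},B_t)$ and
\[
Y_t=B_{t-1}+X_tB_t,\qquad X_t\in\{0,1\}.
\]
Then $I(S_0;S_1)=\log q$. We claim that $C=C^{fb}=0$ and that, for $v\ge2$,
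\[
\frac{\log q}{v}\le\cI^*(v,v)\le\frac{\log q}{v-1}.
\]

Take any source without state information. If $(B_{t-1},B_t)$ is uniform given $(X^t,Y^{t-1})$, then so is its bijective image $(Y_t,B_t)$. By induction, every $Y_t$ is uniform given $(X^t,Y^{t-1})$. So both capacities vanish. Since $d(2)=0$, the upper bound is (\ref{eq:ff}) with $m=v-1$.

For the lower bound, send $X_t=0$ if $v$ divides $t$, and $X_t=1$ otherwise. Let $t\ge2v$ be a multiple of $v$. The state $S_{t-v-1}$ contains $B_{t-v}$. The outputs $Y_{t-v+1}^{t-1}$ then determine $B_{t-1}=Y_t$. Thus one term in every $v$ equals $\log q$.

The same source gives $\cJ^*(v)\ge(\log q)/v$. So Theorem~\ref{thm:exp} is false without (\ref{eq:pos}).
\end{example}

One might expect the feedforward bounds to converge exponentially when $P$ is positive. The next example rules out any such estimate that is uniform in $W$.

\begin{example}\label{ex:pos}
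There are a positive matrix $P$ on $16$ states and a constant $c>0$ with the following property. For each $v\ge1$, some $W$ on fixed alphabets has $\cI^*(v,v)-C\ge c/v$.

Let $S_t=(B_t^0,B_t^1,\tilde B_t^0,\tilde B_t^1)$. The $B_t^i$ are independent fair bits. The bit $\tilde B_t^i$ is $B_{t-1}^i$ flipped independently with probability $a$, where $h(a)=\log2-\frac12$. The input is $X_t=(\Theta_t,U_t)\in\{0,1\}\times\{0,1\}^2$, and the output is
\[
Y_t=(U_t\oplus N_t,Z_t),\qquad N_t=(B_{t-1}^{\Theta_t},\tilde B_{t-1}^{\Theta_t}).
\]
Independently at each time, $Z_t$ equals $\Theta_t$ with probability $\delta$ and is erased otherwise. Put $\eta=e^{-12}/2$, $\delta=\eta/(12v)$ and $\phi(\lambda)=\log(1+e^{-\lambda})$.

For a source without state information, the conditional entropy of $N_t$ given $(X^t,Y^{t-1})$ is $2\log2-\frac12\Pr(\Theta_t=\Theta_{t-1})$. Hence, for $t\ge2$,
\begin{equation}\label{eq:ex3}
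I(X^t;Y_t|Y^{t-1})\le\tfrac12-\tfrac12\Pr(\Theta_t\ne\Theta_{t-1})+\delta H(\Theta_t|Z^{t-1}).
\end{equation}
Equality holds if the $U_t$ are independent and uniform, and $\Theta_t$ depends only on past $Z$'s and separate randomness.

\emph{Upper bound on $C$.} Let $\hat\Theta_t$ be the last unerased value in $Z^{t-1}$, or $0$ if there is none. Put $\lambda=\frac12+\eta$. Bounding entropy by cross-entropy gives
\[
H(\Theta_t|Z^{t-1})\le\phi(\lambda)+\lambda\Pr(\Theta_t\ne\hat\Theta_t).
\]
Without feedback, the sequence $\{\Theta_t\}$ is independent of the erasures, so we may condition on it. At position $j$ of a run of equal values, $\Pr(\Theta_t\ne\hat\Theta_t)\le(1-\delta)^{j-1}$. Every run but the first also pays $\frac12$ in (\ref{eq:ex3}). Together these two terms contribute, for a run of length $\ell$, at most
\[
\lambda\bigl(1-(1-\delta)^\ell\bigr)-\tfrac12\le\eta-\tfrac12e^{-2\delta\ell}\le\eta\delta\ell/6.
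\]
For the last step, treat $\delta\ell\le6$ and $\delta\ell>6$ separately. Since $\phi'\le-1/3$ on $[0,\log2]$, we obtain
\[
C\le\tfrac12+\delta\bigl(\phi(\lambda)+\eta/6\bigr)\le\tfrac12+\delta\bigl(\phi(\tfrac12)-\eta/6\bigr).
\]

\emph{Lower bound on $\cI^*(v,v)$.} Use independent uniform $U_t$. Whenever $Z_{t-v-1}$ is unerased, flip $\Theta$ at time $t$ with probability $p=1/(1+e^{1/2})$. Make no other flips. Then $\Pr(\Theta_t\ne\Theta_{t-1})\le p\delta$.

Suppose that the last unerased output before time $t$ occurred at time $t-v-1$ or earlier. Then the coin it triggered affects $\Theta_t$ and is independent of $Z^{t-1}$ and of the other coins. The probability of this event tends to $(1-\delta)^v\ge1-v\delta$. So $\liminf_tH(\Theta_t|Z^{t-1})\ge h(p)-v\delta$. Since $h(p)-p/2=\phi(\frac12)$, equality in (\ref{eq:ex3}) gives
\[
\cI^*(v,v)-C\ge\delta(\eta/6-v\delta)=\frac{\eta^2}{144v}.
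\]
\end{example}

The last example shows that the exponent in Theorem~\ref{thm:fb} is optimal.

\begin{example}\label{ex:sqrt}
There is a matrix $P$ on four states with the following property. For each $v\ge1$, some $W$ on fixed alphabets has $\cJ^*(v)-C^{fb}\ge1/(400\sqrt v)$.

Let the $B_t$ be independent fair signs and put $S_{t-1}=(B_{t-1},B_t)$. Put $\delta=1/(100\sqrt v)$ and $\mu=80\delta^2$. The input is $(\Theta_t,U_t)\in\{0,1\}^2$ and the output is $(U_t\oplus N_t,Z_t)$. Here $Z_t=B_{t-1}B_t$, erased independently with probability $\mu$. The noise bit has
\[
\Pr(N_t=1\mid X_t,S_{t-1})=\tfrac14+\Theta_t\delta(\tfrac12-B_{t-1}).
\]
Put $C_0=\log2-h(\frac14)$.

\emph{Upper bound on $C^{fb}$.} For a source without state information, let $\beta_t=\E[B_{t-1}|X^t,Y^{t-1}]$, so that $\beta_1=0$. The variable $Z_t$ is independent of $(X^t,Y^{t-1},B_{t-1},N_t)$. We use $h(\frac14+x)\ge h(\frac14)+x\log3-5x^2$ for $|x|\le\frac18$, and $\beta-\frac12\le\beta^2-\frac14$. These give
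\begin{align*}
I(X^t;Y_t|Y^{t-1})&\le\log2-\E h\bigl(\tfrac14+\Theta_t\delta(\tfrac12-\beta_t)\bigr)\\
&\le C_0+\delta(\log3)\,\E[\beta_t^2-\Theta_t/4]+12\delta^2\E\Theta_t .
\end{align*}
Observing $N_t$ raises the second moment of the posterior mean of $B_{t-1}$ by the conditional value of $\mathrm{Cov}(B_{t-1},N_t)^2/\mathrm{Var}(N_t)$. This is at most $10\delta^2\Theta_t$. Then $\beta_{t+1}$ is the new mean times $Z_t$, or zero if $Z_t$ is erased. Hence
\[
\E\beta_{t+1}^2\le(1-\mu)\E\beta_t^2+10\delta^2\E\Theta_t .
\]
Summing gives $\sum_{t\le n}\E\beta_t^2\le\frac18\sum_{t\le n}\E\Theta_t$. Since $12\delta\le\frac18\log3$, we conclude that $C^{fb}\le C_0$.

\emph{Lower bound on $\cJ^*(v)$.} A source in $\cP(0,v)$ knows $B_{t-1}$ whenever none of $Z_{t-v+1}^{t-1}$ is erased. Let it set $\Theta_t=1$ exactly when this happens and $B_{t-1}=1$. For $t>v$ this has probability at least $(1-v\mu)/2\ge0.49$. With independent uniform $U_t$ we have $H(Y_t|Y^{t-1})=\log2+H(Z_t)$. Therefore
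\[
\cI_v\ge C_0+0.49\bigl(h(\tfrac14)-h(\tfrac14-\tfrac\delta2)\bigr)\ge C_0+0.49\,\tfrac\delta2\log3\ge C_0+\delta/4 .
\]
\end{example}

\section{Conclusion}\label{sec:concl}

The feedforward bounds of \cite{HKM} converge to the capacity of every stationary indecomposable noncontrollable FSC. Their worst-case gap has order $1/v$, with sharp constant $I(S_0;S_1)$ for unconstrained inputs. The feedback bounds of \cite{HKM} need not converge to the capacity. Once the state is also delayed at the source they always do. The worst-case gap is then $v^{-1/2+o(1)}$, and it is exponentially small for positive channels.

Two matters remain open. First, we have not removed the $\varepsilon$ from Theorem~\ref{thm:fb}. Second, Examples~\ref{ex:pos} and~\ref{ex:sqrt} use a different $W$ for each $v$. They match our estimates, which are uniform in $W$, but they do not give the rate for one fixed channel. In particular, we do not know whether $\cI^*(v,v)$ converges exponentially, with constants depending on $W$, for each fixed positive channel.

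\appendices

\section{Proof of Theorem~\ref{thm:fb}}\label{app:fb}

We may assume that $n$ is large. We shall construct a law $\bar Q$ on $\cY^n$ such that $D(W_s^f\|\bar Q)\le nC^{fb}+K_\varepsilon n^{1/2+\varepsilon}$ for all $f$ and $s$. This implies (\ref{eq:main}). The first two steps show that an encoder starting from $\pi$ at any time gains little against $\bar Q$, even if it may stop when it likes. The last step transfers this to an encoder that knows the initial state.

\subsection{A Test Distribution for Stopped Strategies}

\begin{lemma}\label{lem:Q}
There is a law $Q$ on output words of some length $N>2n$ with the following property. For every strategy $f$ of length at most $n$, and every stopping time $\tau$ of its outputs bounded by that length,
\[
\E\log\frac{W^f(Y^\tau)}{Q(Y^\tau)}\le C^{fb}\,\E\tau+K\log n .
\]
Here the expectations are under $W^f$, and laws are evaluated on prefixes through their marginals.
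\end{lemma}

\begin{IEEEproof}
Let $N$ minimize $a_j=\Gamma_j^{fb}-j(C^{fb}+1/n)$ over $0\le j\le n^3$. By (\ref{eq:super}), $a_{n^3}\le gC^{fb}-n^2$. On the other hand, $a_j\ge-2nC^{fb}-2$ for $j\le2n$. So $N>2n$ for large $n$, and
\begin{equation}\label{eq:record}
\Gamma_N^{fb}-\Gamma_j^{fb}\le(N-j)(C^{fb}+1/n)\qquad(j\le N).
\end{equation}
Let $Q$ attain $\Gamma_N^{fb}=\min_Q\max_fD(W^f\|Q)$. Choose $k$ with $g\le k\le K\log n$ such that every row of $P^k$ dominates $(1-n^{-3})\pi$. For large $n$ we have $k\le n$.

Extend $f$ to a strategy $f^*$ of length $N$ as follows. At time $\tau$, send $0^k$ and ignore the $k$ outputs. Let $Q'$ be the law of $Y_{\tau+k+1}^N$ given $Y^\tau$ under $Q$. Finish with a strategy $f'$ for which $D(W^{f'}\|Q')\ge\Gamma^{fb}_{N-\tau-k}$. Such a strategy exists by the minimax formula.

Given $Y^\tau$, the law of $Y_{\tau+k+1}^N$ under $f^*$ is a mixture in which $W^{f'}$ has weight $1-n^{-3}$. The relative entropy of a mixture of two laws is at least the average of their relative entropies minus $\log2$. Also $n^{-3}\Gamma_j^{fb}\le\log|\cY|$ for $j\le N$. Discarding the $k$ ignored outputs and using the chain rule, we get
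\[
\Gamma_N^{fb}\ge D(W^{f^*}\|Q)\ge\E\log\frac{W^f(Y^\tau)}{Q(Y^\tau)}+\E\Gamma^{fb}_{N-\tau-k}-\log(2|\cY|).
\]
Now apply (\ref{eq:record}) with $j=N-\tau-k$.
\end{IEEEproof}

\subsection{Restarting the Test Distribution}

Generate $n$ letters by reading a sample of $Q$. Before each letter, with probability $1/n$, switch to the beginning of a new independent sample. Then replace each letter, independently with probability $1/n$, by a uniform letter. Let $\bar Q$ be the resulting law, and write $q_t=\bar Q(Y_{t+1}=\cdot\,|Y^t)$. Since $(1-1/n)^{2n}\ge1/16$,
\begin{equation}\label{eq:restart}
q_t(y)\ge\frac1{n|\cY|},\qquad
\bar Q(y_{t_0+1}^t|y^{t_0})\ge\frac{Q(y_{t_0+1}^t)}{16n}\qquad(t_0<t\le n).
\end{equation}
In the last expression, $Q$ is evaluated on a prefix of length $t-t_0$.

\subsection{Transfer to a Known Initial State}

We state the transfer as a lemma about arbitrary random matrices. Let $Y^n$ be a random word, and call a prefix of positive probability a \emph{node}. Let $M_t$ be a nonnegative $|\mathcal S|\times|\mathcal S|$ matrix determined by $Y^t$, with
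\[
\E[M_t\mathbf1\,|\,Y^{t-1}]\le\mathbf1 .
\]
Let $r_t$, $0\le t<n$, be a real number determined by $Y^t$.

A \emph{particle} started at a node of length $t_0$ from a nonnegative row vector $\beta$ is the process $\beta_t=\beta M_{t_0+1}\cdots M_t$. Its \emph{weight} $|\beta_t|=\beta_t\mathbf1$ is a nonnegative supermartingale.

An \emph{interval} $I=[t_0,\tau)$ consists of a node of length $t_0$, called its root, and a stopping time $\tau$ with $t_0\le\tau\le n$. Expectations for an interval are conditional on its root. Put
\[
\ell(I)=\E(\tau-t_0),\qquad R(I)=\E\sum_{t\in I}r_t .
\]

\begin{lemma}\label{lem:track}
Suppose that, at every node, the weight $w_t$ of the particle started there from $\pi$ satisfies:
\begin{enumerate}
\item[(i)] $w_t\ge\pi_*$ at all later times;
\item[(ii)] $\E\sum_{t\in I}w_tr_t\le\ell(I)^{1/2}$ for every interval $I$ rooted at that node on which $w_t\le4$.
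\end{enumerate}
Then $\E\sum_{t<n}r_t\le K_\alpha n^\alpha$ for every $\alpha\in(\frac12,1)$. The constant depends only on $\alpha$, $\pi_*$ and $|\mathcal S|$.
\end{lemma}

The lemma is proved in Appendix~\ref{app:track}. To apply it, fix $f$ and $s$, and let $Y^n$ have law $W_s^f$. Let $p_t$ be the law of $Y_{t+1}$ given $Y^t$. Define
\[
M_t=\frac{A_{f_t(Y^{t-1}),Y_t}}{p_{t-1}(Y_t)},\qquad
r_t=\sum_yp_t(y)\log\frac{p_t(y)+1/n}{q_t(y)}-C^{fb}.
\]
Then $\E[M_t\mathbf1|Y^{t-1}]\le\mathbf1$ and
\begin{equation}\label{eq:Dr}
D(W_s^f\|\bar Q)\le nC^{fb}+\E\sum_{t<n}r_t .
\end{equation}
The posterior law of $S_t$ is a particle of constant weight $1$. The vector $\pi$ dominates $\pi_*$ times any probability vector. This proves (i).

To check (ii), fix a nonempty interval $I=[t_0,\tau)$ on which $w_t\le4$, and note that $\ell(I)\ge1$. Let $f'$ be the continuation of $f$ after the root. Then
\[
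w_t=\frac{W^{f'}(Y_{t_0+1}^t)}{W_s^f(Y_{t_0+1}^t|Y^{t_0})}.
\]
Let $p'_t$ be the law of the next output under $W^{f'}$, given the outputs $Y_{t_0+1}^t$. By (\ref{eq:restart}), the logarithm in the definition of $r_t$ has absolute value at most $\log(2n|\cY|)$. By Jensen's inequality, $\sum_yp_t'(y)\log\frac{p_t(y)+1/n}{p_t'(y)}\le|\cY|/n$. Hence
\begin{equation}\label{eq:three}
r_t\le\bigl(D(p'_t\|q_t)-C^{fb}\bigr)+\frac{|\cY|}n+\|p_t-p'_t\|_1\log(2n|\cY|).
\end{equation}
We multiply by $w_t$, sum over $I$, and bound the three expectations in turn.

For the first term, let $\tau'$ be the duration of $I$. Extend it to all output words by stopping as soon as the word ceases to be a node. Changing the measure to $W^{f'}$ turns the first expectation into
\[
\E_{W^{f'}}\left[\log\frac{W^{f'}(Y^{\tau'})}{\bar Q(Y^{\tau'}|\text{root})}-C^{fb}\tau'\right].
\]
By (\ref{eq:restart}) and Lemma~\ref{lem:Q}, this is at most $K\log n$. The second term contributes at most $|\cY|$, because $\E w_t\le1$. For the third, the chain rule and (i) give
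\[
\E\sum_{t_0\le t<n}D(p_t\|p_t')=\E\log(1/w_n)\le\log(1/\pi_*).
\]
The Pinsker and Cauchy--Schwarz inequalities then give
\[
\E\sum_{t\in I}w_t\|p_t-p_t'\|_1\le4\sqrt{2\ell(I)\log(1/\pi_*)}.
\]
Thus (ii) holds for $r_t/(K\log n)$. Lemma~\ref{lem:track} and (\ref{eq:Dr}) yield $D(W_s^f\|\bar Q)\le nC^{fb}+K_\alpha n^\alpha\log n$ for every $\alpha\in(\frac12,1)$. This proves (\ref{eq:main}). \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:track}}\label{app:track}

Hypothesis (ii) controls the rewards $r_t$ when they are weighted by a particle, and we need them with weight $1$. We cover part of the constant $1$ by a new particle and treat the remainder recursively. The recursion ends because only boundedly many particles can stay far apart in the probability simplex.

\subsection{Piecewise Constant Weights}

Let $J_1,J_2,\ldots$ be successive subintervals of $I$, cut out by stopping times. Suppose that each satisfies $R(J_i)\le\Lambda\ell(J_i)^\alpha$ given its root, where $\Lambda\ge0$. Let $c_i\ge0$ be known at the root of $J_i$, with $c_i=0$ if $J_i$ is empty. H\"older's inequality gives
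\begin{equation}\label{eq:holder}
\E\sum_ic_i\sum_{t\in J_i}r_t\le\Lambda\Bigl(\E\sum_ic_i^{1/(1-\alpha)}\Bigr)^{1-\alpha}\ell(I)^\alpha .
\end{equation}

\subsection{Weights That Follow a Supermartingale}

Let $z$ be a nonnegative supermartingale, let $a$ be a constant, and let $0<\eta\le b\le1$. Suppose that $z_t\le1$ and $0\le a-z_t\le b$ on $I$. Suppose also that $R(J)\le\Lambda\ell(J)^\alpha$ for every subinterval $J$ on which, along every path, $z$ has oscillation less than $2\eta$. We claim that
\begin{equation}\label{eq:mult}
\E\sum_{t\in I}(a-z_t)r_t\le L_\alpha\,b\,\eta^{2\alpha-2}\Lambda\,\ell(I)^\alpha,
\end{equation}
where $L_\alpha$ depends only on $\alpha$.

Put $\eta_j=2^{-j}\eta$ for $j\ge0$. The first \emph{$j$-move} is the root time. Each later $j$-move is the first time in $I$ at which $z$ differs by at least $\eta_j$ from its value at the preceding $j$-move. Let $z_t^j$ be the value of $z$ at the last $j$-move up to time $t$. Thus $|z_t-z_t^j|<\eta_j$ on $I$.

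For $z\in[0,1]$ and $z'\ge0$, Taylor's formula and convexity give
\[
e^{-z'}\ge e^{-z}-e^{-z}(z'-z)+\tfrac12e^{-2}\eta_j^2\,\mathbf 1\{|z'-z|\ge\eta_j\}.
\]
Apply this between successive $j$-moves, stopped at the end of $I$. The linear terms have nonnegative expectation, because $z$ is a supermartingale. The increments of $e^{-z}$ sum to at most $1$. So the expected number of $j$-moves is at most $1+2e^2\eta_j^{-2}\le16\eta_j^{-2}$.

Define
\[
u_t^j=\max_{0\le i\le j}\,\max(a-z_t^i-\eta_i,\,0).
\]
Then $u_t^j$ increases with $j$, and $0\le(a-z_t)-u_t^j\le2\eta_j$. In particular, $0\le u_t^0\le b$ and $0\le u_t^j-u_t^{j-1}\le4\eta_j$.

The moves of levels $0,\ldots,j$ cut $I$ into pieces, whose expected number is at most $22\eta_j^{-2}$. On each piece $u^0,\ldots,u^j$ are constant, and $z$ has oscillation less than $2\eta$. Apply (\ref{eq:holder}) to each term of $a-z=u^0+\sum_{j\ge1}(u^j-u^{j-1})$. The left-hand side of (\ref{eq:mult}) is then at most
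\[
22^{1-\alpha}\Bigl(b\,\eta^{2\alpha-2}+4\sum_{j\ge1}\eta_j^{2\alpha-1}\Bigr)\Lambda\,\ell(I)^\alpha .
\]
The series converges because $\alpha>1/2$. Since $\eta\le b$, this proves (\ref{eq:mult}).

\subsection{Induction on the Number of Separated Particles}

Fix $\theta\in(0,\frac12)$ so small that
\[
\kappa:=L_\alpha(2\theta)^{2\alpha-1}+(1-\pi_*/8)^{1-\alpha}+\theta^{1-\alpha}<1 .
\]
Call an interval \emph{$k$-crowded} if $k$ particles can be started at its root so that, along every path and throughout the interval:
\begin{itemize}
\item their weights are positive, and their normalized vectors $\zeta_t/|\zeta_t|$ are at pairwise $\ell_1$ distance greater than $\theta^2$;
\item each of them satisfies $\bigl||\zeta_{t'}|-|\zeta_t|\bigr|\le\theta|\zeta_t|$ for $t\le t'$.
\end{itemize}
Every interval is $0$-crowded, and subintervals of a $k$-crowded interval are $k$-crowded.

Let $\Lambda_k\ge0$ be the least constant such that $R(I)\le\Lambda_k\ell(I)^\alpha$ for all $k$-crowded intervals $I$. It is finite, since $\Lambda_k\le n\max|r_t|$. By compactness of the simplex, there is a number $k_0=k_0(\theta,|\mathcal S|)$ such that every $k_0$-crowded interval is empty. So $\Lambda_{k_0}=0$. It suffices to prove
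\begin{equation}\label{eq:rec}
\Lambda_k\le1+K_\alpha\Lambda_{k+1}+\kappa\Lambda_k .
\end{equation}
Indeed, downward induction then bounds $\Lambda_0$ in terms of $\alpha$, $\pi_*$ and $|\mathcal S|$, and the lemma follows by taking $I=[0,n)$.

Let $I=[t_0,\tau)$ be nonempty and $k$-crowded, and write $\ell=\ell(I)\ge1$. Start a new particle $\beta_t$ from $\pi/4$ at the root. Its weight $z_t$ is at least $\pi_*/4$, by (i). Let $\sigma$ be the first time at which one of the following occurs:
\begin{itemize}
\item $t=\tau$;
\item $z_t>1/2$;
\item $\beta_t/z_t$ is within $\ell_1$ distance $\theta^2$ of one of the $k$ normalized particles.
\end{itemize}
We speak of \emph{failure} if $\sigma<\tau$ and $z_\sigma>1/2$, and of \emph{success} if $\sigma<\tau$ and $z_\sigma\le1/2$. Since $\E z_\sigma\le1/4$, failure has probability at most $1/2$.

On success, let $\sigma'$ be the first time $t\ge\sigma$ at which $t=\tau$ or $|z_t-z_\sigma|>\theta$. Otherwise put $\sigma'=\sigma$. We claim that
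\begin{equation}\label{eq:leave}
\Pr(\text{success and }\sigma'<\tau)\le\theta .
\end{equation}
On success, $\beta_\sigma=z_\sigma\zeta_\sigma/|\zeta_\sigma|+e$ for one of the $k$ particles $\zeta$, where $\|e\|_1\le\theta^2/2$. Let $m_t$ be the weight of the particle started at time $\sigma$ from the entrywise absolute value of $e$. Then $|z_t-z_\sigma|\le\theta/2+m_t$ for $\sigma\le t<\tau$. By the maximal inequality for nonnegative supermartingales, $m_t$ ever exceeds $\theta/2$ with probability at most $\theta$. This proves (\ref{eq:leave}).

Put $c=1-z_\sigma-\theta$ on success, $c=1$ on failure, and $c=0$ if $\sigma=\tau$. Then $0\le c\le1$. Except on failure we have $c\le1-\pi_*/4$, so $\E c\le1-\pi_*/8$. For $t\in I$ we have the identity
\[
1=z_t\mathbf1_{[t_0,\sigma')}+(1-z_t)\mathbf1_{[t_0,\sigma)}+(z_\sigma+\theta-z_t)\mathbf1_{[\sigma,\sigma')}+c\,\mathbf1_{[\sigma,\tau)}+(1-c)\mathbf1_{[\sigma',\tau)} .
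\]
Multiply by $r_t$, sum over $I$, and take expectations. The five terms are bounded as follows.
\begin{enumerate}
\item On $[t_0,\sigma')$ we have $z_t\le1$. By (ii), the first term is at most $\ell^{1/2}/4\le\ell^\alpha$.
\item Consider a subinterval of $[t_0,\sigma)$ on which $z$ has oscillation less than $\pi_*\theta/4$. Adding the new particle makes it $(k+1)$-crowded. By (\ref{eq:mult}) with $a=b=1$ and $\eta=\pi_*\theta/8$, the second term is at most $K_\alpha\Lambda_{k+1}\ell^\alpha$.
\item Condition on the node at time $\sigma$, and apply (\ref{eq:mult}) with $a=z_\sigma+\theta$ and $b=\eta=2\theta$. By Jensen's inequality, the third term is at most $L_\alpha(2\theta)^{2\alpha-1}\Lambda_k\ell^\alpha$.
\item By (\ref{eq:holder}), the fourth term is at most $(\E c)^{1-\alpha}\Lambda_k\ell^\alpha\le(1-\pi_*/8)^{1-\alpha}\Lambda_k\ell^\alpha$.
\item The last weight vanishes outside the event in (\ref{eq:leave}). By (\ref{eq:holder}), the fifth term is at most $\theta^{1-\alpha}\Lambda_k\ell^\alpha$.
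\end{enumerate}
Adding these bounds, dividing by $\ell^\alpha$, and taking the supremum over $I$ gives (\ref{eq:rec}). \hfill$\blacksquare$

\end{document}
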